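\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand\thetheorem{\Alph{theorem}}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rk}{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\A{{\mathcal A}}
\newcommand\p{\partial}
\newcommand\Hess{\operatorname{Hess}}

\begin{document}

\title{Degenerate dispersion laws, curvilinear webs\\ and algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the algebraization problem for three-wave resonances in the plane that conserve one quantity besides energy and momentum. Such a resonance either comes from ruled or translation surfaces and has infinitely many invariants, or comes from three algebraic surfaces in a commutative algebraic group of dimension 4 or 5. Resonances of the second kind depend on finitely many constants. In terms of web geometry, four abelian relations force a skew 3-web of curves in space to be algebraic. The theorem of Blaschke and Walberer requires five, and three are not enough. The result is applied to isotropic media.
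\end{abstract}

\section*{Introduction and main results}

Zakharov and Schulman \cite{ZS1,ZS2} called a dispersion law \emph{degenerate} if its resonant interactions conserve a quantity independent of energy and momentum. Such a quantity is an extra integral of the wave kinetic equation, and the problem is to understand which laws have one. We treat three-wave interactions in two space dimensions. This case contains the two known physical examples, the Kadomtsev--Petviashvili equation \cite{ZS1} and Rossby waves \cite{BNZ,B1}; see \cite{B2} for a recent account.

\subsection{Resonances and their invariants}

Let $\omega_1,\omega_2,\omega_3$ be germs of analytic functions of two variables. Their \emph{resonance} is the set
$$
M=\{(k_1,k_2,k_3):\ k_1+k_2+k_3=0,\ \ \omega_1(k_1)+\omega_2(k_2)+\omega_3(k_3)=0\}.
$$
For the decay of a wave with dispersion law $\omega$ into two, one takes $\omega_1=\omega_2=\omega$ and $\omega_3(k)=-\omega(-k)$. We always assume that the group velocities $\nabla\omega_i(k_i)$ are pairwise distinct. Then $M$ is a 3-manifold and the maps $k_i$ are submersions. Their fibres form a 3-web of curves, tangent to pairwise independent vector fields $X_1,X_2,X_3$.

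An \emph{invariant} is a triple of analytic functions with $\sum\varphi_i(k_i)=0$ on $M$, taken modulo constants. It is the same thing as an abelian relation of the web:
\begin{equation}\label{AR}
f_1+f_2+f_3=0,\qquad X_if_i=0.
\end{equation}
The dimension of the space of invariants is the \emph{rank}. Energy and momentum give three invariants, and the resonance is \emph{degenerate} if the rank is at least 4.

All considerations are local. We complexify real data, and we pass to a nearby generic point whenever this is convenient.

\begin{dfn}
A web is \emph{reducible} if some pair $X_i,X_j$ spans an integrable distribution. It is \emph{skew} if $X_1,X_2,X_3$ are independent and no pair does.
\end{dfn}

\begin{dfn}
An \emph{algebraic triple} in a connected commutative complex algebraic group $G$ is an irreducible threefold $W\subset\{g_1+g_2+g_3=0\}\subset G^3$ whose three projections to $G$ are surfaces $\Sigma_1,\Sigma_2,\Sigma_3$.
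\end{dfn}

For three surfaces in $G$ the expected dimension of the set $\{g_1+g_2+g_3=0\}$ is $6-\dim G$. So for $\dim G\ge4$ an algebraic triple is an intersection of excess dimension.

\subsection{Main results}

\begin{theorem}\label{A}
Let $M$ be a degenerate resonance, and let $\varphi$ be an invariant independent of energy and momentum. Then exactly one of the following holds.

\smallskip\noindent
1. The web is reducible and has infinite rank. Up to renumbering, the graphs $\Gamma_i\subset\C^3$ of the functions $\omega_i$ have one of two forms:
\begin{itemize}
\item[(a)] $\Gamma_i=\{\gamma_i(t)+\tau_i\,e(t)\}$ with $\sum\gamma_i=0$, and $M$ consists of the triples with a common value of $t$ and with $\sum\tau_i=0$;
\item[(b)] $\Gamma_1=\{a(t,u)\}$, $\Gamma_2=\{b(t,v)\}$, and for every fixed $t$ the map $-a(t,u)-b(t,v)$ parametrizes $\Gamma_3$ as a translation surface.
\end{itemize}
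2. The web is skew and has rank 4 or 5. There are an algebraic triple $W$ in a group $G$ of dimension 4 or 5 and a linear surjection $\lambda:\operatorname{Lie}G\to\C^4$ such that $M$ is parametrized by a germ of $W$ via
$$
\bigl(k_i,\ \omega_i(k_i),\ \varphi_i(k_i)\bigr)=\lambda(\log g_i),\qquad i=1,2,3.
$$
\end{theorem}

Conversely, each of these constructions gives a degenerate resonance whenever it defines three graphs with distinct group velocities and, in the last case, four independent relations.

In case 2 the derivatives of $\omega_i$ and $\varphi_i$ are rational functions on $\Sigma_i$. This yields a test that involves only one of the three waves.

\begin{cor}\label{test}
For a degenerate resonance of finite rank, the partial derivatives of positive order of $\omega_i$ and $\varphi_i$, with $i$ fixed, generate a field of transcendence degree at most 2 over $\C$.
\end{cor}

A Legendre transformation reduces the skew case to three Monge--Amp\`ere equations on two unknown functions. Our central result concerns this overdetermined system.

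\begin{theorem}\label{B}
Let $h_1,h_2,h_3$ be holomorphic functions on a ball in $\C^3$ with
\begin{equation}\label{MA}
h_1+h_2+h_3=0,\qquad \det\Hess h_i=0\quad(i=1,2,3).
\end{equation}
Suppose that the Hessians have rank 2 and that their kernels form a skew web. Then all second derivatives of the $h_i$ are algebraic functions.
\end{theorem}

\begin{theorem}\label{C}
There is an absolute constant $D$ such that every second derivative $g(y)$ in Theorem \ref{B} satisfies a non-trivial polynomial equation $\Phi(y,g)=0$ of degree at most $D$. Consequently, degenerate resonances of finite rank depend on finitely many constants.
\end{theorem}

\subsection{Discussion and plan of the paper}

Blaschke and Walberer \cite{BW} showed in 1934 that a skew web has rank at most 5, and that a web of rank 5 is the web of triangles on a cubic threefold. See \cite{BB}, and \cite{Ag,Pi} for modern discussions. The connection with wave resonances is due to Balk and Ferapontov \cite{BF}. The Blaschke--Walberer theorem covers resonances with two extra invariants, whereas degeneracy provides only one.

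We know of no earlier algebraization theorem under this weaker hypothesis. It is stated in \cite{BHW} that resonances with finitely many extra invariants form a family with several parameters. For rank 5 this follows from \cite{BW}, and Theorem \ref{C} proves it in general. The hypothesis cannot be weakened further, since every resonance has rank at least 3.

Theorem \ref{A} is a structure theorem and not a list of normal forms. If $\dim G=5$, then the rank is 5 and \cite{BW} identifies the web. We do not classify the algebraic triples in groups of dimension 4. In particular, we do not decide whether a skew web can have rank exactly 4.

We do not compute the compatibility conditions of (\ref{MA}). We fix $h_1$ and linearize in the remaining unknown. By skewness the linearized system has finite type, so a transcendental dependence of $\Hess h_2$ on $h_1$ is detected by an actual solution. The graph of that solution contains two families of lines, and this can be analysed geometrically.

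Section 1 treats the reducible case and derives (\ref{MA}). Section 2 collects criteria of algebraicity. Theorem \ref{B} is proved in Section 3, and Theorems \ref{A} and \ref{C} in Section 4. Section 5 contains an example and an application.

\section{Abelian relations of curvilinear webs}

In this section we prolong system (\ref{AR}). The two rank bounds below are known \cite{Wa,BW}. We include their short proofs, partly because the formulas are needed later.

\subsection{Webs that are not skew}

\begin{prop}\label{red}
A degenerate resonance whose web is not skew is as in case 1 of Theorem \ref{A}.
\end{prop}

\begin{proof}
Suppose first that the $X_i$ are dependent, and scale them so that $\sum X_i=0$. Put $T=[X_1,X_2]=[X_2,X_3]=[X_3,X_1]$. For a solution of (\ref{AR}) the three functions $X_1f_2$, $X_2f_3$, $X_3f_1$ coincide; call this function $p$. Then
$$
X_1f_1=0,\qquad X_2f_1=-p,\qquad Tf_1=-X_1p,
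$$
and cyclically.

Assume that $T\notin\langle X_1,X_2\rangle$, and write $\equiv$ for equality modulo $p,X_1p,X_2p$. Applying $[X_1,T]$ and $[X_2,T]$ to $f_1$ gives
$$
X_1^2p\equiv0,\qquad X_1X_2p\equiv2X_2X_1p.
$$
By symmetry $X_2^2p\equiv X_3^2p\equiv0$, whence $X_1X_2p\equiv-X_2X_1p$. Thus all $X_iX_jp\equiv0$, and $(p,X_1p,X_2p)$ satisfies a closed linear Pfaffian system. The rank is then at most 3, contrary to the hypothesis.

So $\langle X_1,X_2\rangle$ has a first integral $t$. Apply the formulas to the vector-valued relation $f_i=(k_i,\omega_i)$, for which $p$ is a non-zero vector. Each $Tf_i$ is proportional to $p$, hence so is $X_ip$. Therefore the direction $e$ of $p$ depends on $t$ only. On a level surface of $t$ each $f_i$ moves along a line with direction $e(t)$. This is form (a).

Now let the $X_i$ be independent, and let $\langle X_1,X_2\rangle$ have a first integral $t$. Choose coordinates $(t,u,v)$ on $M$ with $X_1u=X_2v=0$. Since $X_3t\ne0$, every level surface of $t$ projects biholomorphically to $\Gamma_3$. This is form (b).

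In both cases $(f(t),-f(t),0)$ is an invariant for every function $f$.
\end{proof}

\begin{rk}
If in (b) the translation net on $\Gamma_3$ does not depend on $t$, then after a reparametrization $a=\alpha(u)-\gamma(t)$ and $b=\gamma(t)-\beta(v)$. This is the family of Zakharov and Schulman. Otherwise $\Gamma_3$ has infinitely many translation nets; such surfaces were determined by Lie \cite{Li}.
\end{rk}

\subsection{Skew webs}

Let $\theta_i$ be the coframe dual to $X_i$. All formulas below hold with cyclic permutations of the indices. By skewness we can scale the frame so that
$$
d\theta_1=\theta_2\wedge\theta_3+\theta_1\wedge(a_1\theta_2+b_1\theta_3),
\qquad [X_1,X_2]=-X_3-a_1X_1+b_2X_2 .
$$
A solution of (\ref{AR}) has the form $df_1=p_2\theta_2-p_3\theta_3$, and the three forms $d(p_i\theta_i)$ coincide. Comparing their coefficients we get
\begin{equation}\label{p}
X_2p_1=a_1p_1-p_3,\qquad X_3p_1=b_1p_1+p_2 .
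\end{equation}
Put $q_i=X_ip_i$. Applying $[X_1,X_2]$ to $p_3$ and to $p_1$, and $[X_3,X_1]$ to $p_1$, we find
\begin{gather}
q_1+q_2+q_3\in\langle p_1,p_2,p_3\rangle,\label{tr}\\
X_2q_1-2a_1q_1-2p_2\in\langle p_1,p_3\rangle,\qquad
X_3q_1-2b_1q_1-2p_3\in\langle p_1,p_2\rangle.\label{q}
\end{gather}
Here $\langle\cdots\rangle$ denotes linear combinations whose coefficients depend only on the web. Differentiating (\ref{tr}) expresses $X_iq_i$ as well. So $(p,q)$ satisfies a closed linear Pfaffian system on a bundle of rank 5, and the rank of the web is at most 5.

Take four independent abelian relations and regard them as one relation $x_1+x_2+x_3=0$ with values in $\C^4$. For a degenerate resonance we take $x_i=(k_i,\omega_i,\varphi_i)$. Let $P_i,Q_i\in\C^4$ be the corresponding values of $p_i,q_i$. These six vectors span $\C^4$, because a relation is determined by the value of $(p,q)$ at one point.

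\begin{prop}\label{nd}
The vectors $P_1,P_2,P_3$ span a hyperplane $\Pi$, and no $Q_i$ lies in $\Pi$.
\end{prop}

\begin{proof}
Suppose that $\sum m_jP_j=0$ identically, with $m_1\ne0$, say. Applying $X_1$ gives $Q_1\in\langle P_1,P_2,P_3\rangle$. By (\ref{tr}) the six vectors then span at most three dimensions, a contradiction.

Suppose next that $Q_1=\sum m_jP_j$. Then $Q_2,Q_3\notin\Pi$ by (\ref{tr}). Applying $X_2$ and $X_3$ and using (\ref{p}), (\ref{q}), we get $m_2=m_3=0$. Hence $X_2Q_1=X_2(m_1P_1)\in\langle P_1,P_3\rangle$. This contradicts the term $2P_2$ in (\ref{q}).
\end{proof}

\subsection{The Legendre transformation}\label{Leg}

Let $\nu$ be a covector annihilating $\Pi$. Then $\nu\cdot dx_i=0$, and by (\ref{p})
$$
(X_i\nu)\cdot P_j=0\quad(i\ne j),\qquad (X_i\nu)\cdot P_i=-\nu\cdot Q_i\ne0 .
$$
So $[\nu]:M\to\PP^3$ is a local biholomorphism. After a linear change of coordinates in $\C^4$ we write $\nu=(y,1)$, $y\in\C^3$, and put $h_i=\nu\cdot x_i$ and $H_i=\Hess h_i$. From $dh_i=d\nu\cdot x_i$ we obtain
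\begin{equation}\label{x}
x_i=(\nabla h_i,\ h_i-y\cdot\nabla h_i),\qquad dx_i=(H_i\,dy,\ -y\cdot H_i\,dy).
\end{equation}
Thus $\ker H_i=\langle X_i\rangle$, and the $h_i$ satisfy the hypotheses of Theorem \ref{B}.

Conversely, under these hypotheses (\ref{x}) defines maps $x_i$ of rank 2 with zero sum. We record three consequences.

First, the integral curves of $X_i$ are straight lines, and $h_i$ is affine on them. Indeed, along such a curve $x_i$ is constant, and $\nu$ annihilates the tangent plane of the surface $x_i(M)$ at this point.

Second, linear changes in $\C^4$ act on $y$ projectively. They preserve the hypotheses of Theorem \ref{B}. They also preserve its conclusion, which says that the forms $dx_i$ are algebraic.

Third, $H_1(X_2,X_3)=-H_2(X_2,X_3)-H_3(X_2,X_3)=0$. So each $H_i$ is diagonal in the frame $X_j$. Since it has rank 2,
\begin{equation}\label{diag}
H_i(X_j,X_j)\ne0\qquad(i\ne j).
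\end{equation}

\section{Algebraicity along lines}

Here we prove three criteria of algebraicity. We use the classical fact that a holomorphic function which is algebraic in each variable separately is algebraic \cite{BM}.

\subsection{Two foliations by lines}

Let $X$ be a vector field on a domain in $\C^3$ whose integral curves are straight lines. In generic linear coordinates we normalize it by $Xy_1=1$. Introduce coordinates $(t,s)\in\C\times\C^2$ by $y=(t,\ s+t\,v(s))$, where $X=(1,v)$. Let $\mathcal M_X$ be the field of meromorphic functions of $s$. Denote by $\A(X)$ the field of meromorphic functions that are algebraic over $\mathcal M_X(t)$.

The operators $\p/\p y_a$ are combinations of $\p_t$ and $\p_s$ with coefficients in $\mathcal M_X(t)$. Hence $\A(X)$ is closed under all partial derivatives. It contains the coordinates $y_a$, the components of $X$, and every function that is affine on the lines.

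If $g\in\A(X)$ is holomorphic, then for some $n$ the functions $t^ag^b$, $0\le a,b\le n$, are linearly dependent on a generic line of the foliation. Their Wronskian vanishes identically, so they are dependent on every line of it.

We call two such fields $X,X'$ a \emph{contact pair} if $X,X',[X,X']$ are independent. The next statement is proved by iterating the two families of curves, as is done in CR geometry \cite{SS,BER}. The families are not assumed to be algebraic.

\begin{prop}\label{sep}
Let $X,X'$ be a contact pair whose components lie in $\A=\A(X)\cap\A(X')$. Then every element of $\A$ is an algebraic function of $y$.
\end{prop}

\begin{proof}
Let $f\in\A$, and choose a ball on which $f,X,X'$ are holomorphic. Let $\mathcal B$ be the ring of elements of $\A$ that are holomorphic on this ball. Call a germ of a map $Y(u)$ from $\C^m$ to the ball \emph{good} if $g\circ Y$ is algebraic for all $g\in\mathcal B$. A constant map is good.

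If $Y$ is good, then so is $Y'(u,t)=Y(u)+tX(Y(u))$. Indeed, the Taylor coefficients of $g\circ Y'$ in $t$ are the algebraic functions $(X^jg)\circ Y/j!$. For every $u$ the series $t^a(g\circ Y')^b$, $a,b\le n$, are linearly dependent. So all maximal minors of the matrix of their Taylor coefficients vanish, and the series are dependent over the field of algebraic functions of $u$. The same argument applies to $X'$.

Using $X$, $X'$, $X$ in turn, we get a good map $Y(t_1,t_2,t_3)$. At $t_1=t_3=0$ its partial derivatives are $X+t_2[X,X']+O(t_2^2)$, $X'$ and $X$. So $Y$ has generic rank 3. Both $Y$ and $f\circ Y$ are algebraic, hence so is $f$.
\end{proof}

\subsection{Functions affine along a contact pair}

Let $\delta$ be affine on the lines of a contact pair $X,X'$, and suppose that $B=\Hess\delta\ne0$. Let $F$ be the field generated over $\C(y)$ by $\delta$ and all its derivatives. Then $F\subset\A(X)\cap\A(X')$.

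A common first integral of $X$ and $X'$ is constant. Applying this to $\nabla\delta$, we see that
\begin{equation}\label{notboth}
BX\ \text{ and }\ BX'\ \text{ do not both vanish.}
\end{equation}

\begin{prop}\label{tri}
One of the following holds:
\begin{itemize}
\item[(i)] the components of $X$ are algebraic over $F$;
\item[(ii)] $\operatorname{rank}B=3$, and $\delta$ is affine on every line through $y$ that is null for $B(y)$;
\item[(iii)] $\operatorname{rank}B=2$, and $X$ is tangent to a foliation by planes on which $\delta$ is affine.
\end{itemize}
\end{prop}

\begin{proof}
Both $X$ and $X'$ are null for $B$, so $\operatorname{rank}B\ge2$ by (\ref{notboth}). The forms $d^k\delta(v,\dots,v)$, $k\ge2$, define a subvariety of $\PP^2$ over $F$. It contains the point $X$ and lies in the conic $B=0$. If (i) fails, the Zariski closure of $X$ over $F$ is a curve. Hence all these forms vanish on a component of the conic passing through $X$.

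For an irreducible conic this is (ii). Otherwise we get a field of planes $N(y)\ni X$ such that $\delta$ is affine on $y+N(y)$. This affine plane is null for $B$ at all its points, and $B$ has exactly two null planes. So $N$ is constant along it, which gives (iii).
\end{proof}

\begin{prop}\label{alg}
The function $\delta$ is algebraic.
\end{prop}

\begin{proof}
If (i) holds for both $X$ and $X'$, apply Proposition \ref{sep}.

In case (ii) the graph of $\delta$ over a generic plane is a doubly ruled non-planar surface, hence a quadric. So in generic coordinates $\delta$ is algebraic in each variable, and therefore algebraic.

It remains to consider case (iii), say for $X$. The graph $Z\subset\C^4$ of $\delta$ is foliated by pieces of planes $\Pi_\tau$. The field $X'$ is transversal to their projections, because $\langle X,X'\rangle$ is not integrable. The lines of $\PP^4$ that meet all $\Pi_\tau$ form a projective variety. Choose an irreducible component $\mathcal L$ of it containing the lifts to $Z$ of the lines of $X'$, and let $\ell$ be one of these lifts.

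A line of $\mathcal L$ close to $\ell$ meets each $\Pi_\tau$ near the point $\ell\cap\Pi_\tau$. So it has a continuum of points on $Z$, and locally it lies on $Z$. Hence the irreducible variety swept out by $\mathcal L$ has dimension 3. It contains $Z$.
\end{proof}

\subsection{A planar lemma}

The last criterion is a variant of the converse of Abel's theorem for a planar 3-web of lines \cite{BB}, in which double poles are allowed.

\begin{prop}\label{pl}
Let $\psi_i,A_i$, $i=1,2,3$, be holomorphic functions of $z\in\C^2$ with $\sum\psi_i=\sum A_i=0$, and let the $d\psi_i$ be pairwise independent. Suppose that $\ker d\psi_i$ is a null direction of both $\Hess\psi_i$ and $\Hess A_i$. Then $d\psi_i$ and $\Hess A_i$ are algebraic.
\end{prop}

\begin{proof}
Use generic linear coordinates, and omit the index $i$ for the moment. Put $m=-\p_1\psi/\p_2\psi$. The condition on $\Hess\psi$ says that $\p_1m+m\,\p_2m=0$. Let $(b,b')$ be one of the two pairs
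$$
(\p_2\psi,\ 0),\qquad(\p_2^2A,\ -\p_1\p_2A-m\,\p_2^2A),
$$
and set $c_j=b\,m^j+j\,b'm^{j-1}$ for $j\ge0$. Using the equation for $m$ we find
$$
\p_1c_j+\p_2c_{j+1}=u\,m^j+j\,u'm^{j-1},
$$
where
$$
u=\p_1b+\p_2(mb+b'),\qquad u'=\p_1b'+m\,\p_2b'+2b'\p_2m .
$$
For the first pair $u'=0$ and $(c_0,c_1)=(\p_2\psi,-\p_1\psi)$, so the case $j=0$ gives $u=0$. For the second pair $(c_0,c_1,c_2)=(\p_2^2A,-\p_1\p_2A,\p_1^2A)$, so the cases $j=0,1$ give $u=u'=0$.

Let $C_j$ be the sum of $c_j$ over $i=1,2,3$. Then $C_0=0$ and $\p_2C_{j+1}=-\p_1C_j$. By induction each $C_j$ is a polynomial in $z_2$.

For the first pair $C_j=\sum b_im_i^j$, with $b_i\ne0$ and distinct $m_i$. So the Hankel determinant $\det(C_{j+l})_{j,l=0}^2$ is non-zero, and the coefficients of $\prod(\mu-m_i)$ are rational in $C_0,\dots,C_5$. For either pair, $b_i$ and $b_i'$ are then found from a linear system with non-zero confluent Vandermonde determinant. Thus $d\psi_i$ and $\Hess A_i$ are algebraic in $z_2$. By symmetry they are algebraic in $z_1$, and hence algebraic.
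\end{proof}

\section{The overdetermined Monge--Amp\`ere system}

In this section we prove Theorem \ref{B}. By \S\ref{Leg}, any two of the fields $X_i$ form a contact pair.

\subsection{Linearization}

Let $R$ be the field generated over $\C(y)$ by the $h_i$ and all their derivatives. Let $R_1\subset R$ be the subfield generated in the same way by $h_1$ alone. Since $h_1$ is affine on the lines of $X_1$, we have $R_1\subset\A(X_1)$.

A \emph{variation fixing $h_1$} is a derivation $f\mapsto\dot f$ from $R$ to the meromorphic functions on a smaller ball that vanishes on $R_1$ and commutes with the operators $\p_a=\p/\p y_a$. We write $\delta=\dot h_2=-\dot h_3$ and $B=\Hess\delta$. The adjugate of $H_i$ is a non-zero multiple of $X_i\otimes X_i$. So varying $\det H_2=\det H_3=0$ gives
\begin{equation}\label{lin}
L_2\delta=L_3\delta=0,\qquad L_i=\sum X_i^aX_i^b\,\p_a\p_b .
\end{equation}
In other words, $\delta$ is affine on the lines of $X_2$ and of $X_3$.

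\begin{prop}\label{var}
An element of $R$ annihilated by all variations fixing $h_1$ is algebraic over $R_1$.
\end{prop}

\begin{proof}
The K\"ahler differentials $\Omega=\Omega_{R/R_1}$ form a module over $\mathcal D=R[\p_1,\p_2,\p_3]$, and $d:R\to\Omega$ commutes with the $\p_a$ \cite{Jo}. This module is generated by $dh_2$, so $\Omega=\mathcal D/I$. The computation leading to (\ref{lin}) shows that $L_2,L_3\in I$.

By the integrability of characteristics \cite{GQS,Ga}, the radical of the symbol ideal $\operatorname{gr}I\subset R[\xi_1,\xi_2,\xi_3]$ is closed under the Poisson bracket. It contains the symbols of $X_2$ and $X_3$, hence also that of $[X_2,X_3]$. These three linear forms are independent. Therefore $\dim_R\Omega<\infty$.

Thus $\Omega$ is a finite-dimensional space with a flat meromorphic connection. On a smaller ball it has a fundamental system of solutions. These are $R$-linear maps from $\Omega$ to meromorphic functions that commute with the $\p_a$ and have no common kernel. Their compositions with $d$ are variations. If all of them annihilate $f$, then $df=0$, which in characteristic zero means that $f$ is algebraic over $R_1$.
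\end{proof}

\subsection{Variations with non-zero Hessian}

\begin{prop}\label{nonrigid}
If some variation fixing $h_1$ has $B\ne0$, then $H_1,H_2,H_3$ are algebraic.
\end{prop}

\begin{proof}
{\bf 1.} {\it Null planes.} By Proposition \ref{alg} the entries of $B$ are algebraic over $\C(y)$. So the variation extends to the field $R(B)$, and $\dot B=0$. Applying it repeatedly to $\det H_i=0$, we get
$$
\det(H_i+\varepsilon B)=0\quad\text{for all }\varepsilon,\qquad i=2,3.
$$
Take a basis with last vector $X_i$. The last column of $H_i+\varepsilon B$ is $\varepsilon(\beta_1,\beta_2,0)$, and the determinant equals $-\varepsilon^2(H_i+\varepsilon B)(e,e)$ with $e=(\beta_2,-\beta_1,0)$. Hence either the covector $BX_i$ vanishes, or the plane $N_i=\ker(BX_i)=\langle X_i,e\rangle$ is null for both $H_i$ and $B$.

Suppose that $BX_2=0$. Then $BX_3\ne0$ by (\ref{notboth}), and $X_2\in N_3$. So $H_3(X_2,X_2)=0$, contrary to (\ref{diag}). Thus $BX_2\ne0$, and likewise $BX_3\ne0$.

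\smallskip
{\bf 2.} {\it Foliations by planes.} Let $i=2$ or $3$. The field $X_i$ is not algebraic over $\C(y)$, since otherwise varying $H_iX_i=0$ would give $BX_i=0$. As $\delta$ is algebraic, case (i) of Proposition \ref{tri} fails. Case (ii) fails because $B$ has a null plane. So case (iii) holds.

A null plane of $B$ containing $X_i$ must be $N_i$. Hence $N_i$ is tangent to a foliation by planes, and both $\delta$ and $h_i$ are affine on its leaves. We have $N_2\ne N_3$, because $\langle X_2,X_3\rangle$ is not integrable. It follows that $\ker B=N_2\cap N_3$.

\smallskip
{\bf 3.} {\it All these planes have a common point.} The map $\eta=(\nabla\delta,\ \delta-y\cdot\nabla\delta)$ assigns to a point the affine function tangent to $\delta$ there. It has rank 2, with kernel $N_2\cap N_3$. Consider a leaf $\{(y,1)\cdot f=0\}$, $f\in\C^4$, of either foliation. The tangent affine functions at its points all agree with $\delta$ on it. So $\eta$ maps this leaf to a line with direction $f$.

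The image of $\eta$ is therefore a surface with two transversal families of lines. Two lines of one family span an affine subspace of dimension at most 3, which contains the lines of the other family and hence the whole surface. So all the vectors $f$ lie in a hyperplane. This means that all leaves of both foliations pass through one point of $\PP^3$.

\smallskip
{\bf 4.} {\it Reduction to the plane.} By a projective transformation (\S\ref{Leg}) we move this point to infinity on the $y_3$-axis. With $z=(y_1,y_2)$ we get
$$
h_i=A_i(z)+y_3\,\psi_i(z)
$$
for $i=2,3$, and hence also for $i=1$. Since $H_i(\p_3,\p_3)=0$ for all $i$, by (\ref{diag}) the vector $\p_3$ is not proportional to any $X_j$. Thus $d\psi_i=H_i\p_3\ne0$.

We have $X_i\psi_i=H_i(X_i,\p_3)=0$, so the $d\psi_i$ are pairwise independent by skewness. Finally, the equation $\det H_i=0$ says that $\ker d\psi_i$ is a null direction of $\Hess A_i+y_3\Hess\psi_i$ for all $y_3$. By Proposition \ref{pl} all entries of $H_i$ are algebraic.
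\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Proposition \ref{nonrigid} we may assume that all variations fixing $h_1$ have $B=0$. By Proposition \ref{var} the entries of $H_2$ are then algebraic over $R_1$. So the entries of all three Hessians lie in $\A(X_1)$.

Exchanging the indices 1 and 2, we may assume that they lie in $\A(X_2)$ as well. The components of $X_1$ and $X_2$ are rational in these entries. Proposition \ref{sep} completes the proof.
\end{proof}

\section{Algebraic groups and finiteness}

We now deduce the other two theorems from Theorem \ref{B}.

\subsection{Construction of the group}

We need two facts. The first is a theorem of Faltings and W\"ustholz \cite{FW}, see also \cite{KR}. Every closed regular 1-form on a smooth complex quasi-projective variety is the pull-back of an invariant form under a morphism to a connected commutative algebraic group. Taking products, we can treat finitely many forms at once.

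The second is elementary. Let $V\ni0$ be an irreducible subvariety of such a group. The subgroup it generates is closed and connected, and it is the image of some power $V^{2n}$ under the alternating sum. Hence
\begin{itemize}
\item[$(*)$] an invariant 1-form vanishes on $V$ if and only if it vanishes on the subgroup generated by $V$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{red} we may assume that the web is skew, so its rank is 4 or 5. By \S\ref{Leg} and Theorem \ref{B}, the field $\C(y,H_1,H_2)$ is a finite extension of $\C(y)$. So $M$ is a germ of a smooth affine threefold $\hat M$, on which the components of the $dx_i$ are closed regular forms by (\ref{x}). The integral curves of $X_i$ lie over straight lines, so they are algebraic.

For each $i$ choose a morphism $\rho_i:\hat M\to G_i$ and a $\C^4$-valued invariant form $\alpha_i$ with $\rho_i^*\alpha_i=dx_i$. We may assume that $\rho_i$ sends the base point to $0$ and that its image generates $G_i$. Passing to a quotient, we may also assume that $\alpha_i$ vanishes on no non-trivial connected algebraic subgroup.

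The form $\alpha_i$ vanishes on the image of each integral curve of $X_i$. By $(*)$ this image is a point. So $X_i\rho_i=0$, and $\rho_i$ has rank 2.

Let $G$ be the quotient of $G_1\times G_2\times G_3$ by the subgroup generated by the image of $(\rho_1,\rho_2,\rho_3)$. Let $g_i:\hat M\to G$ be induced by $\rho_i$, so that $g_1+g_2+g_3=0$. By $(*)$, the invariant forms on $G$ are the triples of invariant forms $(\sigma_1,\sigma_2,\sigma_3)$ with $\sum\rho_i^*\sigma_i=0$. The primitives of the $\rho_i^*\sigma_i$ form an abelian relation. Again by $(*)$, this relation is trivial only if all $\sigma_i$ vanish. Hence $\dim G$ does not exceed the rank.

The four components of $(\alpha_1,\alpha_2,\alpha_3)$ are independent invariant forms on $G$. They define a surjection $\lambda:\operatorname{Lie}G\to\C^4$ with $dx_i=\lambda(d\log g_i)$. In particular $\dim G$ is 4 or 5, each $g_i$ has rank 2, and $(g_1,g_2,g_3)$ has rank 3. The constants $x_i-\lambda(\log g_i)$ have zero sum, so we can remove them by translating the $g_i$. The closure of the image of $(g_1,g_2,g_3)$ is the required triple $W$.
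\end{proof}

\subsection{The degree bound}

\begin{proof}[Proof of Theorem \ref{C}]
Consider the radical differential ideal defined by (\ref{MA}) in the ring of differential polynomials in $h_1,h_2$ over $\mathbb Q$. By the Ritt--Raudenbush theorem \cite{Ko} it has finitely many minimal primes. Every holomorphic solution annihilates one of them. It suffices to find a bound for each minimal prime $\mathfrak p$ annihilated by a solution as in Theorem \ref{B}.

By Seidenberg's theorem \cite{Se}, a finitely generated differential field over $\mathbb Q$ with three commuting derivations embeds into the field of meromorphic functions on a domain in $\C^3$. So $\mathfrak p$ is the full ideal of relations of some solution $\tilde h$, holomorphic on a ball. The conditions of rank 2 and of skewness assert that certain differential polynomials do not vanish. They hold for one solution of $\mathfrak p$, hence for $\tilde h$. By Theorem \ref{B} the second derivatives of $\tilde h$ satisfy polynomial equations of some degree $D_{\mathfrak p}$.

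A second derivative $g$ satisfies such an equation exactly when the functions $(y-y_0)^\kappa g^b$, $|\kappa|+b\le D_{\mathfrak p}$, are linearly dependent. This means that all maximal minors of the matrix of their Taylor coefficients at $y_0$ vanish. These minors are the values at $y_0$ of differential polynomials over $\mathbb Q$. For $\tilde h$ they vanish at every $y_0$, so the polynomials lie in $\mathfrak p$. Hence the bound $D_{\mathfrak p}$ holds for all solutions of $\mathfrak p$.

By (\ref{x}), the resonance is recovered from the coefficients of these equations, a choice of branches and an affine transformation of each $x_i$.
\end{proof}

\section{Applications}

We first show that groups of dimension 4 do occur, and then apply Corollary \ref{test}.

\subsection{Drift waves}

Let $k=(p,q)$ and $\omega_i=pq^2$. This limit of the Rossby law was studied in \cite{BNZ}. The resonance is parametrized by
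$$
q_1+q_2+q_3=0,\qquad p_1=\mu\,q_1(q_2-q_3)\quad\text{and cyclically}.
$$
The function $\varphi=p^3/q^2$ is an invariant, because the cyclic sum $\sum q_1(q_2-q_3)^3$ is divisible by $q_1+q_2+q_3$. The distribution $\langle X_1,X_2\rangle$ is the kernel of the contact form
$$
\frac{d\mu}{\mu}+\frac{2\,dq_1}{2q_1+q_2}+\frac{2\,dq_2}{q_1+2q_2}\,.
$$
By symmetry no pair is integrable, so we are in case 2 of Theorem \ref{A}. Here one can take $G=\C^4$ and $\Sigma_i=\{(p,\,q,\,pq^2,\,p^3/q^2)\}$. The rank is nevertheless 5, since $\sum p_i/q_i=0$.

\subsection{Isotropic media}

\begin{cor}
Let $\omega_i(k)=\pm w(|k|)$, where $w$ is real analytic. If the resonance is degenerate, then $w'$ is an algebraic function.
\end{cor}

\begin{proof}
We may assume that $w'w''\ne0$, so that the graph $\Gamma$ of $w(|k|)$ is not developable. It suffices to show that the derivatives of $w(|k|)$ generate a field of transcendence degree at most 2. Indeed, the slope of $k$, the length $|w'|$ of the gradient and the eigenvalue $w'/|k|$ of the Hessian are algebraic over this field. The slope is independent of $|k|$, so $w'$ and $|k|$ are then algebraically dependent.

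In case 2 of Theorem \ref{A} the required bound is Corollary \ref{test}. In case 1 we use Proposition \ref{red}, whose proof is valid over $\mathbb R$. In form (a) the surface $\Gamma$ is swept out by a rotating line, so it is algebraic.

In form (b) we have $\Gamma=\{a(u)+b(v)\}$, and we rotate this translation net by small angles. Suppose that the net changes. Translation nets are conjugate nets, so the two nets have no family in common. By Lie's theorem on double translation surfaces \cite{Li}, $da$ and $db$ are then rational differentials on a plane quartic, which may be reducible. If the net does not change, every small rotation carries each of the curves $a,b$ to a translate of itself. So they are circles or helices.

In both cases $da$ and $db$ are rational differentials on algebraic curves. The derivatives of $w(|k|)$ are then rational functions on the product of these two curves.
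\end{proof}

For capillary--gravity waves on water of finite depth $d$ one has $w(r)^2=(gr+\sigma r^3)\tanh(rd)$. The function $w'$ has infinitely many complex singularities, so it is not algebraic. Hence, for all positive values of the parameters, energy and momentum are the only analytic invariants of the three-wave resonance, even locally.

\end{document}
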